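\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\tn}{\mathrm{tan}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\esssupp}{ess-supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\slim}{s-lim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\newtheorem{example}{Example}

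\title{Scattering matrices as exponentials of\\ pseudodifferential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H_0$ be a multiplication operator on a manifold, and let $V$ be a pseudodifferential operator of order $-\mu$. For $\mu>1$, Nakamura showed that the scattering matrix of $H_0+V$ is pseudodifferential and found its principal symbol. We characterize the scattering matrices for all $\mu>0$, with an arbitrarily small loss of order if $\mu=1$. On an interval of non-critical energies, eigenvalues included, they are exactly the smooth unitary families $e^{-i\Theta(\lambda)}+K(\lambda)$, where $\Theta$ is self-adjoint of order $1-\mu$ and $K$ is smoothing. Classical mechanics gives the symbol of $\Theta$ modulo order $-1-\mu$. The term $K$ can be removed if $\mu>1$ but not if $\mu\le1$: for generic compactly supported perturbations of Coulomb type potentials, the scattering matrix has purely singular continuous spectrum.
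\end{abstract}

\section{Introduction}

Let $M$ be a Riemannian manifold of dimension $d\ge2$ carrying a smooth positive density $m$, and let $H_0$ be multiplication by a real smooth function $p_0$ on $\cH=L^2(M,m)$. Following Nakamura \cite{N1}, we write points of $T^*M$ as $(x,\xi)$ with $\xi\in M$, we quantize $x$ as $-D_\xi$, and we put $v=dp_0$. Let $I$ be a compact subinterval of a bounded open interval $J$. We suppose that $p_0^{-1}(\bar J)$ is compact and non-empty, and that $v\neq0$ there. We set
\[
X=p_0^{-1}(J),\qquad \Sigma_\lambda=p_0^{-1}(\{\lambda\}),
\]
and we give $\Sigma_\lambda$ the density $m_\lambda=m/|dp_0|$. A function $\chi\in C_0^\infty(J)$ is identified with $\chi(H_0)$. We write $S^k=S^k_{1,0}$, and $\Psi^k$ denotes the corresponding operators whose kernels are compactly supported in $X\times X$.

\begin{ass}\label{ass}
$H=H_0+V$ is self-adjoint on $D(H_0)$. There is $\mu>0$ such that, whenever $\chi,\tilde\chi\in C_0^\infty(J)$ and $\tilde\chi=1$ near $\supp\chi$:
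(1) $\chi V\chi\in\Psi^{-\mu}$;
(2) $(1-\tilde\chi)V\chi$ is bounded from the Sobolev space $H^{-N}$ to $\cH$ for every $N$;
(3) $\chi(H)-\chi(H_0)$ is compact.
\end{ass}

Conditions (2) and (3) spell out what is needed at the infinity of $M$. They are automatic if $M$ is compact and $V$ is a symmetric pseudodifferential operator of order $-\mu$ on $M$. An operator of order $-1$ also has order $-\mu$ for each $\mu<1$. We treat it in this way, and \emph{we suppose $\mu\ne1$ from now on}. Some loss at $\mu=1$ is unavoidable, since logarithms appear (Example~\ref{ex-pot}).

We regard operators as acting on half-densities, and $\Sym$ denotes the Weyl symbol. For an operator of order $k$ it is independent of coordinates modulo $S^{k-2}$ (\cite{Ho}, Theorem~18.1.33). We fix a real representative $V(x,\xi)$ of $\Sym(V)$ on $T^*X$, and we set
\[
\Phi(t,\xi)=tp_0(\xi)+\phi(t,\xi),\qquad
q(t,x,\xi)=V(x+d_\xi\Phi(t,\xi),\xi)-\pa_t\phi(t,\xi).
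\]
If $\mu>1$, then $\phi=0$. If $\mu<1$, then $\phi$ is any real smooth function with
\begin{equation}\label{eq-adm}
\phi(0,\xi)=0,\quad \pa_\xi^\beta\phi=O(\jap t^{1-\mu}),\quad
\pa_\xi^\beta q(t,0,\xi)=O(\jap t^{-1-\mu})
\end{equation}
for all $\beta$, locally uniformly on $X$. Such a $\phi$ exists (Lemma~\ref{lem-phi}). The wave operators
\[
W_\pm=\slim_{t\to\pm\infty}e^{itH}e^{-i\Phi(t,\cdot)}\quad\text{on }L^2(X)
\]
exist and are complete (Proposition~\ref{prop-wave}). The scattering matrices $S(\lambda)$ on $L^2(\Sigma_\lambda,m_\lambda)$ are the fibers of $S=W_+^*W_-$. At first they are defined for a.e.\ $\lambda$; we use the strongly continuous version provided by Theorem~\ref{thm-main}.

Let $\{a,b\}=\pa_xa\cdot\pa_\xi b-\pa_\xi a\cdot\pa_xb$. Define $\theta_n(t,x,\xi)$, $n\geq1$, by $\theta_n(-\infty)=0$, $\dot\theta_1=q$ and, for $n\ge2$,
\begin{equation}\label{eq-magnus}
\dot\theta_n=-\sum_{k=1}^{n-1}\frac1{(k+1)!}\sum_{n_0+\dots+n_k=n}
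\{\theta_{n_k},\{\cdots\{\theta_{n_1},\dot\theta_{n_0}\}\cdots\}\}.
\end{equation}
We write $\theta_n$ for the restriction of $\theta_n(+\infty)$ to $T^*_\xi\Sigma_\lambda\cong v(\xi)^\perp$. We shall see that $\theta_n\in S^{1-n\mu}$. The first two terms are
\[
\theta_1=\int_{-\infty}^\infty q(t)\,dt,\qquad
\theta_2=\frac12\iint_{s<t}\{q(t),q(s)\}\,ds\,dt .
\]

\begin{thm}\label{thm-main}
Under Assumption~\ref{ass}, there are self-adjoint $\Theta(\lambda)\in\Psi^{1-\mu}(\Sigma_\lambda)$ and smoothing $K(\lambda)$, both $C^\infty$ in $\lambda$, such that
\begin{equation}\label{eq-main}
S(\lambda)=e^{-i\Theta(\lambda)}+K(\lambda)\quad\text{for every }\lambda\in I.
\end{equation}
If $\theta=\theta_1+\dots+\theta_N$ with $N\ge2/\mu$, then $\Sym(\Theta(\lambda))-\theta\in S^{-1-\mu}$.
\end{thm}

\begin{cor}\label{cor-short}
Let $\mu>1$ and $\lambda\in I$. Then \eqref{eq-main} holds with $K(\lambda)=0$ after a smoothing change of $\Theta(\lambda)$. Moreover $S(\lambda)-1\in\Psi^{1-\mu}(\Sigma_\lambda)$ and
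\[
\Sym(S(\lambda))-e^{-i(\theta_1+\theta_2)}\in S^{-1-\mu}.
\]
\end{cor}

The main theorem of \cite{N1} gives the symbol $e^{-i\theta_1}$ modulo $S^{-\mu}$, for $\mu>1$ and $\lambda\notin\sigma_p(H)$. Our order $-1-\mu$ cannot be lowered. Indeed, an operator $V\in\Psi^{-2-\mu}$ has symbol $0$ as an element of $\Psi^{-\mu}$, whereas by Corollary~\ref{cor-short} its $\Theta$ has in general exactly the order $-1-\mu$. In fact, there is no restriction on scattering matrices beyond \eqref{eq-main}:

\begin{thm}\label{thm-conv}
Let $\tilde S(\lambda)$, $\lambda\in I$, be any unitary family of the form \eqref{eq-main}, with $\Theta\in\Psi^{1-\mu}$ self-adjoint, $K$ smoothing, and both smooth in $\lambda$. Then there is a symmetric $V\in\Psi^{-\mu}$, for which one may take $\phi=0$, such that $S(\lambda)=\tilde S(\lambda)$ for all $\lambda\in I$.
\end{thm}

One may ask whether $K$ can also be removed in the long-range case. The answer is no, already for Schr\"odinger operators.

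\begin{thm}\label{thm-spec}
Let $\mu<1$ and $\lambda\in I$. Suppose that $\theta\to+\infty$, or that $\theta\to-\infty$, uniformly as $|x|\to\infty$ in $T^*\Sigma_\lambda$.
\begin{enumerate}
\item[\rm(1)] The spectrum of $S(\lambda)$ is the whole unit circle, and it has no absolutely continuous part.
\item[\rm(2)] Suppose also that $H=-\frac12\triangle+V(x)$ on $\R^d$, with $|\pa^\alpha V|\le C_\alpha\jap x^{-\mu-|\alpha|}$. Let $G\subset\R^d$ be an open ball, and let $\cX$ be the Fr\'echet space of real smooth functions supported in $\bar G$. Then, for $Z$ in a dense $G_\delta$ subset of $\cX$, the scattering matrix of $H+Z$ at $\lambda$ has purely singular continuous spectrum, and it is not of the form $e^{-i\Theta'}$ with a self-adjoint $\Theta'\in\Psi^k(\Sigma_\lambda)$, $k<1$.
\end{enumerate}
The hypothesis holds for $V(x)=\gamma\jap x^{-\nu}$ with $\gamma\ne0$, $0<\nu\le1$.
\end{thm}

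\bigskip
For long-range Schr\"odinger operators, Yafaev described the diagonal singularity of the scattering amplitude \cite{Y1,Y2}, and for $\mu>1/2$ he showed that the spectrum typically fills the circle. The works closest to ours are two later papers of Nakamura, which concern $M=\R^d$, time-independent modifiers and $\lambda\notin\sigma_p(H)$. In \cite{N2} he proves that for $0<\mu<1$ the scattering matrix is a Fourier integral operator associated with the classical scattering map, and he determines it up to a relative error of order $-1$. In Theorem~\ref{thm-main} that error has order $-1-\mu$. In \cite{N3} he treats $\mu=1$, constructs a logarithm modulo smoothing operators, and uses it to exclude absolutely continuous spectrum, as we do. He also obtains pure point spectrum for radial potentials, noting that his proof needs the symmetry. Theorem~\ref{thm-spec} shows that the symmetry cannot be dropped. We know of no earlier version of Theorem~\ref{thm-conv} or of Theorem~\ref{thm-spec}~(2). We do not treat critical energies. There \eqref{eq-main} can fail, since the zero energy scattering matrix may be a wave propagator on the sphere modulo compact operators (Derezi\'nski and Skibsted \cite{DS}).

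Our modifiers are those of H\"ormander \cite{Ho2}, and the Hamiltonian $q$ appears in \cite{N2}. The recursion \eqref{eq-magnus} is due to Magnus \cite{Ma}. Physicists use it for $\log S$ as a formal series in the coupling constant; see \cite{KKKL}. The category argument for Theorem~\ref{thm-spec} is inspired by Simon \cite{Si}, Gordon \cite{Go}, and del Rio, Makarov and Simon \cite{DMS}.

\bigskip
Section~2 recalls what we need from Mourre theory. Section~3 sets up the interaction picture, and Section~4 writes its propagator as an exponential. Theorem~\ref{thm-main} and Corollary~\ref{cor-short} are proved in Section~5, Theorem~\ref{thm-conv} in Section~6, and Theorem~\ref{thm-spec} in Section~7. Section~8 contains examples on $\R^d$ and $\Z^d$.

We use the following notation. The flow of $\nabla p_0/|\nabla p_0|^2$ identifies $X$ with $J\times\Sigma$, where $\Sigma$ is a closed manifold. We write $\xi=(E,\omega)$ and $x=(\tau,y)$, so that $p_0=E$, $v=e_1=(1,0)$ and $v^\perp=\{\tau=0\}$. Smoothness in $\lambda$ refers to this identification. By means of half-densities, $L^2(X)=L^2(J;L^2(\Sigma))$. Elements of $\Psi^k$ act both on $\cH$ and on $H^s=H^s(\R\times\Sigma)$. Members of a bounded family in $\Psi^k$ have a common compact support, and the essential support of such a family is understood in the uniform sense. We put $\jap{t,x}=(1+t^2+|x|^2)^{1/2}$ and $\ad_AB=-i[A,B]$. If $A$ and $B$ have orders $k$ and $l$, then
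\begin{equation}\label{eq-weyl}
\Sym(\ad_AB)-\{\Sym A,\Sym B\}\in S^{k+l-3}.
\end{equation}

\section{Local decay estimates}

Here we record a decay estimate which remains valid near embedded eigenvalues. In Sections~2--5 we fix an open interval $J_0$ with $I\subset J_0\Subset J$, and a real $\chi\in C_0^\infty(J)$ with $\chi=1$ on $J_0$. Let $A$ be the self-adjoint closure of $\chi\, i\pa_E\,\chi$.

We use the following result. Suppose that $e^{isA}$ preserves $D(H)$, that all $\ad_A^kH$ are $H$-bounded, and that the Mourre estimate holds near $\lambda$ with a compact error. Let $P$ be the eigenprojection of $H$ at $\lambda$, possibly zero. Then, for $s>n+1/2$,
\begin{equation}\label{eq-lap}
\jap A^{-s}(H-E\mp i0)^{-1}(1-P)\jap A^{-s}
\end{equation}
exists and is of class $C^n$ for $E$ near $\lambda$. This is due to Jensen, Mourre and Perry \cite{JMP} if $P=0$, and to Cattaneo, Graf and Hunziker (\cite{CGH}, Theorem~1.5) in general.

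\begin{prop}\label{prop-decay}
The above hypotheses hold for each $\lambda\in J_0$. For $f\in C_0^\infty(J_0)$ and every $n$,
\[
\bigl\|\jap A^{-n-1}e^{-itH}f(H)P_{ac}(H)\jap A^{-n-1}\bigr\|\le C\jap t^{-n}.
\]
\end{prop}

\begin{proof}
The group $e^{isA}$ is the identity outside a compact set, so it preserves $D(H_0)$. The operators $\ad^k_AH_0$, $k\ge1$, are bounded, and $i[H_0,A]=\chi^2$. Write $V=\tilde\chi V\tilde\chi+V'$ with $\tilde\chi=1$ near $\supp\chi$. The commutators of the first term with $A$ belong to $\Psi^{-\mu}$. Since $AV'A=0$, the operator $\ad_A^kV'$ is a linear combination of $V'A^k$ and its adjoint, and these are compact by Assumption~\ref{ass}~(2). By Assumption~\ref{ass}~(3), $f(H)i[H,A]f(H)-f(H)^2$ is therefore compact. This is the Mourre estimate. The decay follows from \eqref{eq-lap} by Stone's formula, a partition of unity and integration by parts in $E$.
\end{proof}

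\section{Modifiers and the interaction picture}

In this section we replace the Hamiltonian of the interaction picture by a family of operators with uniform symbol estimates.

\begin{lem}\label{lem-phi}
If $\mu<1$, there is a function $\phi$ satisfying \eqref{eq-adm}.
\end{lem}

\begin{proof}
Put $\phi_0=0$ and $\phi_{k+1}=\int_0^tV(sv+d_\xi\phi_k(s,\xi),\xi)\,ds$. All estimates below include the $\xi$-derivatives. By induction, $\phi_k=O(\jap t^{1-\mu})$. If $\phi_k-\phi_{k-1}=O(\jap t^a)$ with $a\ge0$, the mean value theorem gives $\pa_t(\phi_{k+1}-\phi_k)=O(\jap t^{a-1-\mu})$. Hence $\phi_{k+1}-\phi_k=O(\jap t^{\max(a-\mu/2,0)})$. After finitely many steps $a=0$. Then $\phi=\phi_k$ works, since $q(t,0,\xi)=\pa_t(\phi_{k+1}-\phi_k)$.
\end{proof}

Note that \eqref{eq-adm} implies $\pa_\xi^\beta\pa_t\phi=O(\jap t^{-\mu})$. We extend $\phi$ by zero outside $X$, and set
\begin{gather*}
Q^\sharp(t)=e^{i\Phi}Ve^{-i\Phi}-\pa_t\phi,\\
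\Gamma_\pm=\{(x,\xi)\mid E\in J_0,\ \pm\tau>-|y|\},\qquad\Gamma=\Gamma_+\cap\Gamma_- .
\end{gather*}
A symbol has \emph{joint order} $k$ if $|\pa_x^\alpha\pa_\xi^\beta a(t,x,\xi)|\le C_{\alpha\beta}\jap{t,x}^{k-|\alpha|}$. A family of operators with a common compact support has joint order $k$ if its local symbols do, and if away from the diagonal its kernel is $O(\jap t^{-\infty})$ in $C^\infty$. The usual calculus holds for these classes, with $\jap{t,x}$ in place of $\jap x$.

\begin{lem}\label{lem-int}
There is a continuous symmetric family $\tilde V(t)$ of joint order $-\mu$ with the following properties, where $Q(t)=\tilde V(t)-\chi^2\pa_t\phi$.
\begin{enumerate}
\item[\rm(1)] In the regions $\{\pm t\ge0,\ \pm\tau\ge-|y|\}$, the difference $\Sym(Q(t))-\chi^2q(t)$ has joint order $-2-\mu$.
\item[\rm(2)] Let $\chi_1\in C_0^\infty(J_0)$, and let $B(t)$ be a bounded family in $\Psi^0$ with essential support in $\Gamma_\pm$. Then, for every $N$,
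\[
\|(Q^\sharp(t)-Q(t))\chi_1B(t)\|_{H^{-N}\to\cH}\le C_N\jap t^{-N},\qquad\pm t\ge0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $\chi V\chi=\sum_jV_j+R$, where $R\in\Psi^{-\infty}$ and each $V_j$ is symmetric and supported in a convex product chart. Let $a_j$ be the real Weyl symbol of $V_j$ in this chart. Let $\beta_j$ be a real cut-off function equal to $1$ near the convex hull of the support. The kernel of $e^{i\Phi}V_je^{-i\Phi}$ is $(2\pi)^{-d}\int e^{-i(\xi-\eta)\cdot x}c_j\,dx$, where
\begin{gather*}
c_j=\beta_j(\xi)\beta_j(\eta)\,a_j\bigl(x+te_1+b,\tfrac{\xi+\eta}2\bigr),\\
b=\int_0^1\pa_\xi\phi(t,\eta+s(\xi-\eta))\,ds .
\end{gather*}
Here $b=O(\jap t^{1-\mu})$ with all derivatives in $(\xi,\eta)$. Choose $\kappa\in C_0^\infty(\R^d)$, real, equal to $1$ near $0$ and with small support. Split
\[
c_j=c_j'+c_j'',\qquad c_j''=\kappa\bigl((x+te_1)/\jap t\bigr)c_j,
\]
and let $V_j'(t)$, $V_j''(t)$ be the corresponding operators. We define $\tilde V=\sum_jV_j'$.

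On $\supp c_j'$ we have $\jap{x+te_1+b}\ge c\jap{t,x}$, so $c_j'$ has joint order $-\mu$. It is real and symmetric in $(\xi,\eta)$. Thus $V_j'$ is symmetric, and the first order term in the reduction to the Weyl symbol vanishes. That is, $\Sym(V_j')=c_j'|_{\eta=\xi}$ modulo joint order $-2-\mu$. If $\supp\kappa$ is small enough, then
\begin{equation}\label{eq-supp}
\supp c_j''\subset\{\mp\tau\ge2|y|,\ |t|/2\le|x|\le2|t|\}\quad\text{for }\pm t\ge1 .
\end{equation}
For $|t|\le1$, $x$ stays bounded on $\supp c_j''$. Since $\sum_ja_j-\chi^2V\in S^{-2-\mu}$, we obtain (1).

For (2) we may replace $B(t)$ by $\chi_1B(t)$. Apply $B(t)^*$ to the function $\eta\mapsto e^{-i\eta\cdot x}c_j''$. By \eqref{eq-supp}, its frequency $x$ has size $|t|$ and lies in a closed cone disjoint from $\esssupp B$. An $\eta$-derivative of $c_j''$ costs at most $|t|^{\max(1-\mu,0)}$, so each integration by parts in $\eta$ gains $|t|^{-\min(\mu,1)}$. The result is therefore $O(\jap t^{-\infty})$ in $C^\infty$, together with its $\xi$-derivatives. Integrating in $x$, we obtain
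\begin{equation}\label{eq-negl}
\|V_j''(t)B(t)\|_{H^{-N}\to H^N}=O(\jap t^{-\infty}),\qquad\pm t\ge0 .
\end{equation}

The same splitting applies with $a_j$ replaced by $\jap x^{-4N}$, that is, to the operator $\beta_j\jap{D_\xi}^{-4N}\beta_j$. Its first part has joint order $-4N$, and hence has norm $O(\jap t^{-2N})$ from $H^{-N}$ to $H^N$. Its second part satisfies \eqref{eq-negl}. Evaluating the quadratic form at $B(t)w$ and summing over $j$ gives
\begin{equation}\label{eq-weak}
\|e^{-i\Phi}B(t)\|_{H^{-N}\to H^{-2N}}\le C\jap t^{-N},\qquad\pm t\ge0 .
\end{equation}
Finally,
\[
(Q^\sharp-Q)\chi_1=\sum_jV_j''\chi_1+e^{i\Phi}\bigl(R+(1-\chi)V\bigr)e^{-i\Phi}\chi_1 .
\]
Now (2) follows from \eqref{eq-negl}, \eqref{eq-weak} and Assumption~\ref{ass}~(2).
\end{proof}

Fix $0<\delta<\min(\mu,|1-\mu|,1)$. Let $\cL^k$ be the space of continuous families $B(t)$ such that $\jap t^{1+\delta}B(t)$ is bounded in $\Psi^{k+\delta}$ and $\jap t^{1-\delta}B(t)$ is bounded in $\Psi^{k-\delta}$. For the symbols this means
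\begin{equation}\label{eq-L}
|\pa_x^\alpha\pa_\xi^\beta a|\le C_{\alpha\beta}\jap x^{k-|\alpha|}\jap t^{-1}
\min\bigl(\jap t/\jap x,\jap x/\jap t\bigr)^\delta .
\end{equation}
The product of the last two factors has a $t$-integral which is bounded uniformly in $x$. Hence, if $B\in\cL^k$, then $\int_{-\infty}^tB(s)\,ds$ is bounded in $\Psi^k$. If also $T(t)$ is continuous and bounded in $\Psi^l$, then $\ad_TB\in\cL^{k+l-1}$.

\begin{lem}\label{lem-Q}
$Q\in\cL^{1-\mu}$.
\end{lem}

\begin{proof}
A symbol of joint order $k-1$ with $k\le-\delta$ satisfies \eqref{eq-L}. This settles the case $\mu>1$. Let $\mu<1$, and let $a$ be a local symbol of $Q$. Then $\pa_xa$ has joint order $-1-\mu$, and $\pa_\xi^\beta a=O(\jap t^{-\mu})$. By \eqref{eq-adm} and Lemma~\ref{lem-int}~(1), $\pa_\xi^\beta a(t,0,\xi)=O(\jap t^{-1-\mu})$. Using the mean value theorem when $\alpha=0$ and $|x|\le|t|$, we get
\[
|\pa_x^\alpha\pa_\xi^\beta a|\le C\jap x^{-|\alpha|}\jap t^{-\mu}\min(1,\jap x/\jap t).
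\]
This implies \eqref{eq-L} with $k=1-\mu$.
\end{proof}

\section{Magnus expansions}

Here we show that the propagator of $Q(t)$ is an exponential modulo smoothing operators. The point is that a commutator with an operator of order $1-\mu$ lowers the order by $\mu$, however small $\mu>0$ is.

Let $\Psi^k_\tn$ consist of the operators $\int^\oplus\Theta(E)\,dE$ with $\Theta(\cdot)\in C_0^\infty(J;\Psi^k(\Sigma))$. Let $\dot\Psi^l$ consist of the elements of $\Psi^l$ whose essential support does not meet $\{y=0\}$. A product of elements of $\Psi_\tn^k$ and $\dot\Psi^l$, in either order, belongs to $\dot\Psi^{k+l}$ and has the usual symbol expansion (\cite{Ho}, Theorem~18.1.35).

\begin{lem}\label{lem-exp}
Let $k<1$, and let $T$ be symmetric. Suppose that $T\in\Psi^k$, or $T\in\Psi^k_\tn$, or $T=\Pi^*\Theta\Pi$ with $\Pi\in\Psi^0$ and $\Theta\in\Psi^k_\tn$.
\begin{enumerate}
\item[\rm(1)] $T$ is essentially self-adjoint on $C_0^\infty(\R\times\Sigma)$, and $e^{isT}$ is bounded on each $H^r$.
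\item[\rm(2)] Suppose $B\in\dot\Psi^l$, or else $B\in\Psi^l$ and $T\in\Psi^k$. Then $e^{-isT}Be^{isT}$ belongs to $\Psi^l$ and has the asymptotic expansion $\sum_js^j\ad_T^jB/j!$. Its essential support is contained in that of $B$.
\end{enumerate}
These statements are uniform for $|s|\le1$ and for $T$, $B$ in bounded sets. They also hold for pseudodifferential operators on $\Sigma$.
\end{lem}

\begin{proof}
Let $L=(1-\pa_E^2-\triangle_\Sigma)^j$, $j\geq1$. In each case the Leibniz rule gives $\|Tu\|+\|[L,T]u\|\le C\|Lu\|$. By duality and interpolation, $[L,T]$ maps $H^j$ to $H^{-j}$, so Nelson's commutator theorem gives essential self-adjointness. With $L_\e=L(1+\e L)^{-1}$ we have
\[
\|[L_\e,T]u\|=\|(1+\e L)^{-1}[L,T](1+\e L)^{-1}u\|\le C\|L_\e u\| .
\]
Gronwall's inequality yields $\|L_\e e^{isT}u\|\le e^{C|s|}\|L_\e u\|$. We let $\e\to0$ and use duality and interpolation to obtain (1).

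In (2) we have $\ad_T^NB\in\Psi^{l-N(1-k)}$. The remainder in Taylor's formula is an integral of $e^{-is'T}(\ad_T^NB)e^{is'T}$. By (1), it gains arbitrarily many derivatives when $N$ is large.
\end{proof}

Each $Q(t)$ is bounded on all $H^r$. Let $U(t,s)$ be the unitary propagator defined by $i\pa_tU=Q(t)U$, $U(s,s)=1$.

\begin{prop}\label{prop-magnus}
$U(t,s)$ is uniformly bounded on each $H^r$, and it extends by strong limits to $t,s\in[-\infty,\infty]$. There is a bounded symmetric family $\Omega(t)\in\Psi^{1-\mu}$, $t\in[-\infty,\infty]$, such that $U(t,-\infty)-e^{-i\Omega(t)}$ is bounded in $\Psi^{-\infty}$. In $\Gamma$ we have $\theta_n(+\infty)\in S^{1-n\mu}$ and
\begin{equation}\label{eq-symb}
\Sym(\Omega(+\infty))-\sum_{n\le N}\theta_n(+\infty)\in S^{-1-\mu}\qquad\text{if }N\ge2/\mu .
\end{equation}
\end{prop}

\begin{proof}
The family $\jap t^{1+\delta}Q(t)$ is bounded in $\Psi^1$. Hence $\|[L,Q(t)]u\|\le C\jap t^{-1-\delta}\|Lu\|$, and the first claim follows from Gronwall's inequality and Cook's argument.

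Define $\Omega_n(t)$ by the recursion \eqref{eq-magnus}, with $Q$ in place of $q$ and $\ad$ in place of the Poisson bracket. By induction, $\dot\Omega_n\in\cL^{1-n\mu}$, and $\Omega_n$ is symmetric and bounded in $\Psi^{1-n\mu}$. Asymptotic summation, carried out uniformly in $t$, gives a symmetric $\dot\Omega$ with $\dot\Omega-\sum_{n\le N}\dot\Omega_n\in\cL^{1-(N+1)\mu}$ for all $N$. Let $\Omega(t)=\int_{-\infty}^t\dot\Omega$. The recursion says precisely that, for all $N$,
\[
\sum_{k<N}\frac{\ad_\Omega^k\dot\Omega}{(k+1)!}-Q\in\cL^{1-(N+1)\mu}.
\]
The family $\ad_\Omega^N\dot\Omega$ belongs to the same space. Therefore Duhamel's formula, Taylor's formula and Lemma~\ref{lem-exp}~(1) give
\[
i(\pa_te^{-i\Omega})e^{i\Omega}=\int_0^1e^{-is\Omega}\dot\Omega e^{is\Omega}\,ds=Q(t)+R(t),
\]
with $\|R(t)\|_{H^{-r}\to H^r}\le C_r\jap t^{-1-\delta}$ for all $r$. Since $e^{-i\Omega(t)}\to1$ strongly as $t\to-\infty$, we have
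\[
U(t,-\infty)-e^{-i\Omega(t)}=i\int_{-\infty}^tU(t,s)R(s)e^{-i\Omega(s)}\,ds,
\]
which is uniformly smoothing.

By Lemma~\ref{lem-int}~(1), \eqref{eq-weyl} and induction, in $\Gamma$ the function $\dot\theta_n$ satisfies \eqref{eq-L} with $k=1-n\mu$, and $\Sym(\dot\Omega_n)-\dot\theta_n$ satisfies it with $k=-1-n\mu$. Integration in $t$ proves the last claims, because $1-(N+1)\mu\le-1-\mu$.
\end{proof}

Combining this with Lemma~\ref{lem-exp}~(2), we obtain:

\begin{cor}\label{cor-egorov}
If $B\in\Psi^0$, then $U(t,s)BU(s,t)$, $t,s\in[-\infty,\infty]$, is a bounded family in $\Psi^0$ with essential support in $\esssupp B$.
\end{cor}

\section{Scattering matrices}

We now compare the true evolution with $U(t,s)$. We write $T\equiv T'$ if $T-T'$ is bounded from $H^{-N}$ to $\cH$ for every $N$. Let $U_\pm=U(0,\pm\infty)$. If $u(t)=U(t,\pm\infty)w$ and $\chi_1\in C_0^\infty(J_0)$, then
\begin{equation}\label{eq-cook}
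\frac d{dt}e^{itH}e^{-i\Phi}\chi_1u
=ie^{itH}e^{-i\Phi}\bigl((Q^\sharp-Q)\chi_1u+[Q,\chi_1]u\bigr).
\end{equation}

\begin{prop}\label{prop-wave}
The operators $W_\pm$ exist, intertwine $H_0$ and $H$, and have range $E_J(H)\cH_{ac}(H)$. If $B\in\Psi^0$ and $\esssupp B\subset\Gamma_\pm$, then
\begin{equation}\label{eq-WU}
W_\pm B\equiv U_\pm B .
\end{equation}
\end{prop}

\begin{proof}
For $w\in C_0^\infty(J_0\times\Sigma)$, Lemma~\ref{lem-int}~(2) (with $B$ of rank one) and Lemma~\ref{lem-Q} give $\|Q^\sharp(t)w\|=O(\jap t^{-1-\delta})$. Since $J_0$ may be enlarged to exhaust $J$, Cook's method gives the existence. The intertwining property holds because $\pa_t\phi\to0$.

Choose $\chi_1=1$ near the $E$-projection of $\esssupp B$, and apply \eqref{eq-cook} to
\[
u(t)=U(t,\pm\infty)Bw=B(t)U(t,\pm\infty)w,
\]
with $B(t)$ as in Corollary~\ref{cor-egorov}. Lemma~\ref{lem-int}~(2) controls the first term on the right. For the second term, $\jap t^{1+\delta}[Q,\chi_1]B(t)$ is bounded in $\Psi^{-\infty}$. Integration over $\pm t\ge0$ gives $W_\pm\chi_1B\equiv\chi_1U_\pm B$. As $(1-\chi_1)B$ and $(1-\chi_1)U_\pm B$ are smoothing, \eqref{eq-WU} follows.

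For completeness we use the method of Enss \cite{En}. It suffices to show that $\psi=0$ if $\psi\in\cH_{ac}(H)$, $W_+^*\psi=0$ and $f(H)\psi=\psi$ with some $f\in C_0^\infty(J_0)$. Write $f(H_0)=B_++B_-$ with $\esssupp B_\pm\subset\Gamma_\pm$, and put $B'_\pm=U_\pm^*B_\pm U_\pm$. By \eqref{eq-WU}, $B_\pm-W_\pm B_\pm'U_\pm^*$ is compact. Since $\psi_t=e^{-itH}\psi$ tends weakly to $0$, Assumption~\ref{ass}~(3) gives
\[
\|\psi\|^2=\sum_\pm\bigl(U_\pm^*\psi_t,\,(B_\pm')^*e^{-itH_0}W_\pm^*\psi\bigr)+o(1),\qquad t\to+\infty .
\]
The ``$+$'' term is zero. The ``$-$'' term tends to zero by non-stationary phase and density, because $\esssupp B_-'$ does not contain the direction $e_1$. Thus $\psi=0$. The proof for $W_-$ is symmetric.
\end{proof}

\begin{lem}\label{lem-fiber}
Let $J_1$ be an open interval with $I\subset J_1\Subset J_0$. There is a symmetric $\Theta\in\Psi_\tn^{1-\mu}$, with $\Sym(\Theta(E))-\theta\in S^{-1-\mu}$ for $E\in J_1$, such that $K=S-e^{-i\Theta}$ satisfies $KB\equiv0$ and $K^*B\equiv0$ whenever $B\in\Psi^0$ and $\esssupp B\subset\Gamma\cap\{E\in J_1\}$.
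\end{lem}

\begin{proof}
Let $\Omega=\Omega(+\infty)$ and $S_0=U(+\infty,-\infty)$. Suppose $\esssupp B\subset\Gamma$, and put $B'=S_0BS_0^*$. Using \eqref{eq-WU} twice, we get
\[
SB\equiv W_+^*U_-B=W_+^*U_+B'S_0\equiv W_+^*W_+B'S_0=S_0B\equiv e^{-i\Omega}B .
\]
Exchanging the signs gives $S^*B\equiv e^{i\Omega}B$.

We apply this to $B$ and to $H_0B$. Since $S$ commutes with $H_0$, we obtain $CB\equiv0$, where
\[
C=e^{i\Omega}H_0e^{-i\Omega}-H_0=\int_0^1e^{is\Omega}C_0e^{-is\Omega}\,ds,\qquad C_0=i[\Omega,H_0].
\]
By Lemma~\ref{lem-exp}, $C$ is pseudodifferential, so it has order $-\infty$ in $\Gamma$. By the same lemma, if $C_0$ has order $l$ in $\Gamma$, then $C-C_0$ has order $l-\mu$ there, and hence so does $C_0$. Thus $C_0$ has order $-\infty$ in $\Gamma$. In other words, if $a(\tau,y,E,\omega)$ is the left symbol of $\Omega$ in a product chart, then $\pa_\tau a$ has order $-\infty$ in $\Gamma$. The same is then true of $a-a|_{\tau=0}$.

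Take $\chi_1\in C_0^\infty(J_0)$ equal to $1$ on $J_1$. Let $\Theta(E)$ be the symmetric part of the operator $g\mapsto\chi_1(E)\,(\Omega(1\otimes g))(E,\cdot)$, whose left symbol is $\chi_1a|_{\tau=0}$. Then $\Theta\in\Psi_\tn^{1-\mu}$, and the full symbols of $\Theta$ and $\Omega$ agree modulo $S^{-\infty}$ in $\Gamma\cap\{E\in J_1\}$. The claim on the symbol follows from \eqref{eq-symb}. For $B$ as in the statement,
\[
(e^{\mp i\Theta}-e^{\mp i\Omega})B=\mp i\int_0^1e^{\mp i(1-s)\Theta}(\Theta-\Omega)e^{\mp is\Omega}B\,ds
\]
is smoothing by Lemma~\ref{lem-exp}. This completes the proof.
\end{proof}

This lemma controls $K(E)$ only on average in $E$. To reach every energy we use the local decay estimate.

\begin{lem}\label{lem-smooth}
Let $w\in C_0^\infty(J_0\times\Sigma)$. Then
\begin{equation}\label{eq-rep}
W_\pm w=\int e^{itH}r_\pm(t)\,dt,\qquad\|\jap A^nr_\pm(t)\|=O(\jap t^{-\infty})\ \text{ for all }n,
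\end{equation}
with suitable $r_\pm$. Moreover, $(S(E)g,g')$ is smooth in $E\in J_0$ for $g,g'\in C^\infty(\Sigma)$.
\end{lem}

\begin{proof}
Let $u(t)=U(t,\pm\infty)w$, $\pm t\ge0$. We claim that $\|\rho u(t)\|=O(\jap t^{-j\mu})$ for all $j$, whenever $\rho\in C_0^\infty(J)$ vanishes near $\supp w$. Let $\tilde\rho$ be another such function, equal to $1$ near $\supp\rho$. The family $[Q,\rho]=[\tilde V,\rho]$ has joint order $-1-\mu$, and $[Q,\rho](1-\tilde\rho)$ has joint order $-\infty$. As $\rho w=0$,
\[
\|\rho u(t)\|\le\Bigl|\int_t^{\pm\infty}\|[Q,\rho]u(s)\|\,ds\Bigr|
\le C\Bigl|\int_t^{\pm\infty}\jap s^{-1-\mu}\|\tilde\rho u(s)\|\,ds\Bigr|+O(\jap t^{-\infty}).
\]
The claim follows by induction on $j$.

Choose $\chi_1\in C_0^\infty(J_0)$ equal to $1$ near $\supp w$. By the claim and Lemma~\ref{lem-int}~(2), the right hand side of \eqref{eq-cook} is $O(\jap t^{-\infty})$ in $\cH$ for $\pm t\geq0$. Let $\vartheta$ be smooth, equal to $0$ for $\pm t\le0$ and to $1$ for $\pm t\ge1$, and put
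\[
r_\pm(t)=\pm e^{-itH}\frac d{dt}\bigl(\vartheta(t)e^{itH}e^{-i\Phi}\chi_1u(t)\bigr).
\]
Then the integral formula in \eqref{eq-rep} holds, and $\|r_\pm(t)\|=O(\jap t^{-\infty})$. Since $u(t)$ is bounded in $C^\infty$, \eqref{eq-cook} shows that $\|A^nr_\pm(t)\|$ grows at most polynomially for each $n$. Interpolation proves \eqref{eq-rep}.

Now let $\zeta\in C_0^\infty(J_0)$ be real, and let $f\in C_0^\infty(J_0)$ equal $1$ on $\supp\zeta$. Let $r_-$ and $r_+$ correspond to $w=\zeta\otimes g$ and $w'=\zeta\otimes g'$, respectively. Then
\begin{align*}
\int e^{-itE}\zeta^2(S(E)g,g')\,dE&=(e^{-itH}W_-w,W_+w')\\
&=\iint\bigl(e^{-i(t-s+s')H}f(H)P_{ac}(H)r_-(s),r_+(s')\bigr)\,ds\,ds' .
\end{align*}
This is $O(\jap t^{-\infty})$ by Proposition~\ref{prop-decay}, which proves the smoothness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\Theta$ and $K$ be as in Lemma~\ref{lem-fiber}, and let $\zeta\in C_0^\infty(J_1)$ be real and equal to $1$ near $I$. Let $(g_j)_{j\geq1}$ be an orthonormal eigenbasis of $-\triangle_\Sigma$, ordered by eigenvalue, and put
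\[
k_{jl}(E)=\zeta(E)^2(K(E)g_j,g_l).
\]
Choose $B$ as in Lemma~\ref{lem-fiber}, with symbol $1$ in a conic neighborhood of $\{\tau=0,\ E\in\supp\zeta\}$. Then $g\mapsto(1-B)(\zeta\otimes g)$ is smoothing. Hence $g\mapsto K(\zeta\otimes g)$ and $g\mapsto K^*(\zeta\otimes g)$ are bounded from $H^{-N}(\Sigma)$ to $L^2$ for all $N$. Consequently
\[
\|k_{jl}\|_{L^2(\R)}=O((j+l)^{-\infty}).
\]

By Lemmas~\ref{lem-smooth} and \ref{lem-exp}~(1), the map $(g,g')\mapsto\zeta^2(K(\cdot)g,g')$ sends $C^\infty(\Sigma)\times C^\infty(\Sigma)$ into $H^{2n}(\R)$ for each $n$. It is separately continuous by the closed graph theorem, hence jointly continuous. Thus $\|k_{jl}\|_{H^{2n}}$ grows at most polynomially in $j+l$, and
\[
\|k_{jl}\|_{H^n}^2\le\|k_{jl}\|_{L^2}\|k_{jl}\|_{H^{2n}}=O((j+l)^{-\infty}).
\]
Therefore the kernel of $\zeta^2K(E)$ is smooth in $(E,\omega,\omega')$. The right hand side of \eqref{eq-main} and its adjoint are strongly continuous, so this version of $S(\lambda)$ is unitary for every $\lambda\in I$.
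\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-short}]
We fix $\lambda$ and omit it. Since $\Theta$ has negative order, $e^{-i\Theta}$ is pseudodifferential with the expansion $\sum_k(-i\Theta)^k/k!$. In the Weyl calculus, $\Sym(\Theta^k)-(\Sym\Theta)^k\in S^{k(1-\mu)-2}\subset S^{-1-\mu}$ for $k\geq1$. Taking $N=2$ gives the formula for the symbol.

The spectra of $S$ and $e^{-i\Theta}$ accumulate only at $1$. Choose a branch of the logarithm with $\log1=0$, cut along a ray which misses both spectra. Then $\Theta'=i\log S$ is self-adjoint and $S=e^{-i\Theta'}$. The resolvents of $S$ and $e^{-i\Theta}$ are bounded on all Sobolev spaces by ellipticity. So the Cauchy formula and the resolvent identity show that $\Theta'-i\log e^{-i\Theta}$ is smoothing. Finally, $i\log e^{-i\Theta}-\Theta$ is a finite combination of eigenprojections for non-zero eigenvalues of $\Theta$, and these are smoothing.
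\end{proof}

\section{Perturbations with a prescribed scattering matrix}

In this section we obtain $H$ by conjugating $H_0$ with a unitary operator which acts as $1$ on incoming states and as $\tilde S$ on outgoing states.

\begin{lem}\label{lem-factor}
Let $\tilde S$ be as in Theorem~\ref{thm-conv}. There are symmetric $\Theta_0,\dots,\Theta_n\in\Psi_\tn^{1-\mu}$ such that $\tilde S(\lambda)=e^{-i\Theta_0(\lambda)}\cdots e^{-i\Theta_n(\lambda)}$ for $\lambda\in I$.
\end{lem}

\begin{proof}
Take $\Theta_0=\Theta$. Then $u(\lambda)=e^{i\Theta(\lambda)}\tilde S(\lambda)$ is a smooth unitary family in $1+\Psi^{-\infty}(\Sigma)$. If $u'$ is a unitary element of this set, and a branch of $\log$ with $\log1=0$ is holomorphic near its spectrum, then $i\log u'$ is self-adjoint and smoothing. To see the latter, write $\log z=(z-1)+(z-1)h(z)(z-1)$.

Fix $\lambda_0\in I$ and put $u_s(\lambda)=u(\lambda_0+s(\lambda-\lambda_0))$. Then $u$ is the product of the factors $u_{j/l}u_{(j-1)/l}^{-1}$, $j=l,\dots,1$, and of $u(\lambda_0)$. For large $l$ the former factors are uniformly close to $1$, and the principal branch gives logarithms which are smooth in $\lambda$. The last factor has countable spectrum, so a suitable branch exists for it too. We extend all the exponents to symmetric families compactly supported in $J$.
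\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-conv}]
Let $\chi\in C_0^\infty(J)$ be real and equal to $1$ on the supports of the $\Theta_j$. Choose $\Pi\in\Psi^0$ with full symbol $\chi(E)$ near the direction $e_1$ and $0$ near the direction $-e_1$. Then $[H_0,\Pi]\in\dot\Psi^{-1}$. We set
\[
T_j=\Pi^*\Theta_j\Pi,\qquad Y=e^{-iT_0}\cdots e^{-iT_n},\qquad H=YH_0Y^* .
\]
As $Y$ is the identity outside a compact set, $D(H)=D(H_0)$. Since $\Theta_j$ commutes with $H_0$,
\[
[H_0,T_j]=[H_0,\Pi^*]\Theta_j\Pi+\Pi^*\Theta_j[H_0,\Pi]\in\dot\Psi^{-\mu}.
\]
Lemma~\ref{lem-exp}~(2) now gives
\[
e^{-iT_j}H_0e^{iT_j}-H_0=\int_0^1e^{-isT_j}\,i[H_0,T_j]\,e^{isT_j}\,ds\in\dot\Psi^{-\mu}.
\]
Repeated use of the same lemma gives $V=H-H_0\in\dot\Psi^{-\mu}$. Thus Assumption~\ref{ass} holds. The symbol of $V$ decays rapidly along $\R v$, so we may take $\phi=0$.

Let $\Pi_t=e^{itH_0}\Pi e^{-itH_0}$ and $w\in C_0^\infty(\R\times\Sigma)$. By non-stationary phase, $\Pi_tw$ and $\Pi_t^*w$ converge in every $H^r$, to $\chi w$ as $t\to+\infty$ and to $0$ as $t\to-\infty$. Hence $e^{itH_0}T_je^{-itH_0}w=\Pi_t^*\Theta_j\Pi_tw$ tends to $\Theta_jw$ and to $0$, respectively. Convergence on a common core implies strong convergence of the exponentials. Since $e^{itH}e^{-itH_0}=Ye^{itH_0}Y^*e^{-itH_0}$, we obtain
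\[
W_-=Y,\qquad W_+=Ye^{i\Theta_n}\cdots e^{i\Theta_0}.
\]
Therefore $S=e^{-i\Theta_0}\cdots e^{-i\Theta_n}$, as required.
\end{proof}

\section{Spectra of long-range scattering matrices}

Here we prove Theorem~\ref{thm-spec}. We fix $\lambda$, and we write $\Theta=\Theta(\lambda)$ and $\mathfrak h=L^2(\Sigma)$.

\begin{proof}[Proof of Theorem~\ref{thm-spec} (1)]
Suppose $\theta\to+\infty$; in the other case we replace $\Theta$ by $-\Theta$. For each $R$, the sharp G{\aa}rding inequality gives $\Theta\ge R-C_R$ with $C_R$ compact. So $\Theta$ is bounded below with compact resolvent, and $e^{-i\Theta}$ has pure point spectrum. Unitary operators which differ by a trace class operator have equivalent absolutely continuous parts \cite{BK}. Hence $S(\lambda)$ has no such part.

Suppose that the essential spectrum of $e^{-i\Theta}$, which equals that of $S(\lambda)$, is not the whole circle. Then $\sigma(\Theta)$ misses $[a-\e,a+\e]+2\pi\Z$ for some $a$ and $\e>0$. Let $f$ be smooth, equal to $1$ on $(-\infty,a-\e]$ and to $0$ on $[a+\e,\infty)$. The operators $P_n=f(\Theta-2\pi n)$ are finite rank projections tending strongly to $1$. Write $f'(z)=\int h(s)e^{isz}ds$. For $B\in\Psi^0(\Sigma)$,
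\[
[P_n,B]=\int h(s)e^{-2\pi ins}\int_0^1e^{irs\Theta}[\Theta,B]e^{i(1-r)s\Theta}\,dr\,ds .
\]
Since $[\Theta,B]$ is compact, the inner integral is bounded and norm continuous in $s$. Hence $\|[P_n,B]\|\to0$ by the Riemann--Lebesgue lemma.

Let $B$ now be an elliptic square matrix with entries in $\Psi^0(\Sigma)$. It is the norm limit of $P_nBP_n+(1-P_n)B(1-P_n)$. The first block is finite dimensional. The second is invertible for large $n$, as one sees by compressing a parametrix. Thus every such $B$ has index zero.

This contradicts the index theorem \cite{AS}. Indeed, take a symbol which equals the identity matrix outside a small ball in the cosphere bundle, and which represents on that ball a generator of $\pi_{2d-3}(U(N))$, $N$ large. The corresponding operator has index $\pm1$.
\end{proof}

From now on $H=-\frac12\triangle+V(x)$ and $\lambda>0$, and Sobolev spaces on $G$ refer to the variable $x$. Let $Z$ be bounded, real and supported in $\bar G$. Then $H+Z$ satisfies Assumption~\ref{ass} in the Fourier representation, with the same symbol $V$, because $\chi Z\chi$ is smoothing. So we may keep the same $\phi$ and $\theta$, and part (1) applies to the scattering matrix $S_Z$ of $H+Z$ at $\lambda$. We recall two classical facts: $H+Z$ has no positive eigenvalues, and a solution of $(H+Z-\lambda)\psi=0$ on $\R^d$ which vanishes on an open set is zero.

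\begin{lem}\label{lem-stat}
Let $Z_0$ be as above, and let $R=1_G(H+Z_0-\lambda-i0)^{-1}1_G$. There is a bounded operator $F:L^2(G)\to\mathfrak h$ such that, for $\|Z\|_\infty$ small,
\begin{equation}\label{eq-stat}
S_{Z_0+Z}=S_{Z_0}\bigl(1-2\pi iFZ(1+RZ)^{-1}F^*\bigr).
\end{equation}
If $g\ne0$, then $F^*g$ is the restriction to $G$ of a non-zero solution of $(H+Z_0-\lambda)\psi=0$ on $\R^d$.
\end{lem}

\begin{proof}
Let $H_1=H+Z_0$, and let $W_-$ be its wave operator. For $f\in D(A)$ and a.e.\ $E\in J_0$ we have $\|(W_-^*f)(E)\|^2=(\delta(H_1-E)f,f)$. This is locally bounded by $C\|\jap Af\|^2$, by \eqref{eq-lap}. Apply \eqref{eq-rep} to $w=\zeta\otimes g$, where $g$ is smooth and $\zeta=1$ near $\lambda$, and put $\hat r(E)=\int e^{itE}r_-(t)\,dt$. For a.e.\ $E$ near $\lambda$ we get
\[
((W_-^*f)(E),g)=(\delta(H_1-E)f,\hat r(E)).
\]
Hence $(W_-^*f)(E)$ has a weakly continuous version $F(E)f$, with $F(E)$ bounded from $D(A)$ to $\mathfrak h$.

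From $W_-^*W_-w=w$ we obtain $F(E)\hat r(E)=g$, so $F(E)$ has dense range. The space $C_0^\infty(\R^d_x)$ is dense in $D(A)$, and on it $F(E)(H_1-E)=0$. Thus $F(E)^*g$ is a non-zero solution for each $g\neq0$. By elliptic regularity and Rellich's theorem, it is continuous in $E$ with values in $L^2(G)$. We let $F$ be the restriction of $F(\lambda)$ to $L^2(G)$.

By the chain rule for wave operators, $S_{Z_0}^{-1}S_{Z_0+Z}$ is the scattering matrix of the pair $(H_1+Z,H_1)$ in the spectral representation $W_-^*$. The stationary formula for smooth perturbations (\cite{Y0}, Chapter~5) is therefore \eqref{eq-stat} at almost every energy near $\lambda$. Both sides are weakly continuous in the energy, so it holds at $\lambda$.
\end{proof}

\begin{lem}\label{lem-abs}
Let $U$ be unitary on $\mathfrak h$, let $\cK$ be a separable Hilbert space, and let $F:\cK\to\mathfrak h$ be Hilbert--Schmidt with dense range. Put $\cK_z=\{f\in\cK\mid Ff\in\Ran(U-z)\}$. Then $\cK_z$ fails to be dense in $\cK$ for $z$ in a dense subset of $\sigma(U)$.
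\end{lem}

\begin{proof}
The finite measure $\rho(\Delta)=\|E_\Delta(U)F\|_{HS}^2$ has support $\sigma(U)$. Let $\Delta_\e=\{z'\mid|z'-z|<\e\}$. Apply the differentiation theorem for measures to the matrix elements of $F^*E_\Delta(U)F$ and to arc length. We find that, for $\rho$-a.e.\ $z$, the positive contractions $F^*E_{\Delta_\e}(U)F/\rho(\Delta_\e)$ converge weakly to an operator $N(z)$ of trace one, and that $\e/\rho(\Delta_\e)$ stays bounded as $\e\to0$.

If $Ff=(U-z)h$, then $\|E_{\Delta_\e}(U)Ff\|^2\le\e^2\|h\|^2$, and so $(N(z)f,f)=0$. Thus $\cK_z$ lies in the proper closed subspace $\ker N(z)$.
\end{proof}

For $g\in\mathfrak h$, let
\[
m_g(Z)=\max_z\|E_{\{z\}}(S_Z)g\|^2
\]
be the mass of the largest atom of the spectral measure. By \eqref{eq-stat}, $S_Z$ is norm continuous in $Z\in L^\infty$. The spectral measures are therefore weakly continuous, and $m_g$ is upper semicontinuous. We also have $|m_g^{1/2}-m_{g'}^{1/2}|\le\|g-g'\|$.

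\begin{prop}\label{prop-generic}
Let $k>d/2$ be an integer, and let $\cX_k=H_0^k(G;\R)$. For $Z_0$ in a residual subset of $\cX_k$, the operator $S_{Z_0}$ has no eigenvalues.
\end{prop}

\begin{proof}
A bounded semicontinuous function on a Banach space is continuous at the points of a residual set. Using countably many $g$ and the last inequality, we find a residual set of points $Z_0$ at which every $m_g$ is continuous. Fix such a $Z_0$, put $U=S_{Z_0}$, and suppose that $Uu_0=z_0u_0$ with $\|u_0\|=1$.

\medskip\noindent\textbf{Step 1: The eigenvalue persists and moves.}
We have $m_{u_0}(Z_0+Z)\to1$ as $Z\to0$ in $\cX_k$. So, for small $Z$, there is exactly one atom $z_Z$ of mass at least $2/3$. Its uniqueness and the weak continuity of the spectral measures imply that $z_Z$ is continuous in $Z$. The eigenvectors $u_Z=E_{\{z_Z\}}(S_{Z_0+Z})u_0$ tend to $u_0$.

Let $\psi_Z=(1+RZ)^{-1}F^*u_Z$. Then $\psi_Z\to\psi_0$ in $L^2(G)$, and $(H+Z_0+Z-\lambda)\psi_Z=0$ in $G$. By interior regularity, $\psi_Z\to\psi_0$ in $H^k_{\rm loc}(G)$. Formula \eqref{eq-stat} gives
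\begin{equation}\label{eq-eig}
2\pi iF(Z\psi_Z)=(U-z_Z)U^*u_Z .
\end{equation}
Write $z_Z=z_0e^{-i\alpha(Z)}$, where $\alpha$ is real and continuous and $\alpha(0)=0$. Pairing \eqref{eq-eig} with $u_0$, we obtain
\begin{equation}\label{eq-move}
\alpha(Z)=\ell(Z)+o(\|Z\|_{H^k}),\qquad\ell(Z)=2\pi\int Z|\psi_0|^2dx .
\end{equation}

\medskip\noindent\textbf{Step 2: $\cK_z$ is dense for $z\ne z_0$ near $z_0$.}
By unique continuation there is a ball $G'\Subset G$ on whose closure $\psi_0\ne0$. Let $\cK=H_0^k(G';\mathbb C)$. Since $H^k(G')$ is an algebra, multiplication by $\psi_0$ is an isomorphism of $\cK$. Choose a ball $\mathcal B$ of radius $1$ in the real part of $\cK$ on which $\ell\ge1$.

Let $z=z_0e^{-i\beta}$ with $\beta\ne0$ small, and let $Z\in\mathcal B$. By \eqref{eq-move} and the intermediate value theorem, $z_{sZ}=z$ for some $s$ with $0<|s|\le2|\beta|$. Then \eqref{eq-eig}, divided by $s$, shows that $Z\psi_{sZ}\in\cK_z$. Hence
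\[
\sup_{Z\in\mathcal B}\dist(Z\psi_0,\cK_z)\to0\quad\text{as }\beta\to0 .
\]
Each unit vector of $\cK$ is a linear combination of three elements of $\mathcal B\psi_0$, with uniformly bounded coefficients. So, for small $\beta\neq0$, every unit vector is within distance $1/2$ of the subspace $\cK_z$. This forces $\cK_z$ to be dense.

\medskip\noindent\textbf{Step 3: Contradiction.}
The embedding $\cK\subset L^2(G)$ is Hilbert--Schmidt since $k>d/2$, and hence so is $F|_\cK$. It has dense range by Lemma~\ref{lem-stat} and unique continuation. Since $\sigma(U)$ is the whole circle, Step~2 contradicts Lemma~\ref{lem-abs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-spec} (2)]
By Proposition~\ref{prop-generic}, the set $\{m_g<1/n\}$ is open and dense in each $\cX_k$, $k>d/2$. Since $\cX=\bigcap_k\cX_k$ is dense in each $\cX_k$, this set is also open and dense in $\cX$. We intersect over all $n$ and over a countable dense set of $g$. This gives a dense $G_\delta$ set on which $S_Z$ has no eigenvalues. By part (1), the spectrum is then purely singular continuous.

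Suppose that such an $S_Z=e^{-i\Theta}+K$ equals $e^{-i\Theta'}$ with $\Theta'$ as in the statement. By Lemma~\ref{lem-exp}~(2), the series $e^{\ad_\Theta}$ and $e^{\ad_{\Theta'}}$ define the same map on pseudodifferential operators modulo smoothing ones. Both $\ad_\Theta$ and $\ad_{\Theta'}$ lower the order by a fixed amount, so they are recovered from this map by the logarithmic series. Hence $[\Theta-\Theta',B]$ is smoothing for every pseudodifferential $B$.

Taking multiplication operators for $B$, we see that the $y$-derivatives of the symbol of $\Theta-\Theta'$ decay rapidly. Thus $\Theta-\Theta'\in\Psi^0(\Sigma)$, and $\Theta'$ has compact resolvent. Then $S_Z$ has eigenvalues, which is a contradiction. The last sentence of the theorem is verified in Example~\ref{ex-pot}.
\end{proof}

\section{Applications to operators on Euclidean spaces and lattices}

In this section we make the formulas explicit for potential perturbations.

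\begin{example}[Schr\"odinger type operators]\label{ex-pot}
Let $H=p_0(D_x)+V(x)$ on $\R^d$, where $p_0$ is a real elliptic polynomial and $|\pa^\alpha V|\le C_\alpha\jap x^{-\mu-|\alpha|}$. In the Fourier representation, Assumption~\ref{ass} holds away from the critical values of $p_0$. If $\mu>1$, Corollary~\ref{cor-short} holds with $\theta_1=\int V(x+tv)\,dt$ and
\[
\theta_2=-\frac14\iint|t-s|\;\nabla V(x+tv)\cdot p_0''(\xi)\nabla V(x+sv)\,ds\,dt .
\]

Now let $\mu<1$ and $x\perp v$. By \eqref{eq-adm},
\[
\theta_1=\int\bigl(V(x+d_\xi\Phi)-V(d_\xi\Phi)\bigr)\,dt+O(1).
\]
Replacing $d_\xi\Phi$ by $tv$ changes the integrand by $O(\jap t^{-2\mu}\min(1,\jap x/\jap t))$. Since $\theta_n\in S^{1-2\mu}$ for $n\ge2$, we get
\[
\theta=\int\bigl(V(x+tv)-V(tv)\bigr)\,dt+O(\jap x^a)\quad\text{whenever }a\ge0,\ a>1-2\mu .
\]
For $V=\gamma\jap x^{-\nu}$, differentiation with respect to $\jap x$ shows that the integral equals
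\[
-c_\nu\gamma|v|^{-1}\int_1^{\jap x}r^{-\nu}dr,\qquad c_\nu>0 .
\]
We take $\mu=\nu$ if $\nu<1$, and $\mu\in(1/2,1)$ if $\nu=1$. Then this term dominates the error, and the hypothesis of Theorem~\ref{thm-spec} holds. For $\nu=1$ it grows logarithmically.
\end{example}

\begin{example}[Discrete Schr\"odinger operators]
Let $H_0$ be a self-adjoint finite difference operator with constant coefficients on $\Z^d$. Let $V(n)$ be real, with differences of order $\alpha$ bounded by $C_\alpha\jap n^{-\mu-|\alpha|}$, $\mu>0$. Then $V$ extends to a symbol on $\R^d$, and the Fourier transform turns it into a pseudodifferential operator on $M=\mathbb T^d$ with that symbol. See \cite{N1}, Lemma~7.1, whose proof does not need $\mu>1$.

Since $M$ is compact, Assumption~\ref{ass} holds. Theorem~\ref{thm-main} and the formulas of Example~\ref{ex-pot} therefore apply at every non-critical energy. For the square lattice, $p_0=\sum_j(1-\cos\xi_j)$, these are all $\lambda\in(0,2d)\setminus2\Z$. For $V(n)=\gamma\jap n^{-\nu}$ with $\gamma\ne0$ and $0<\nu\le1$, the spectrum of $S(\lambda)$ is the whole circle and is purely singular. Long-range wave operators on $\Z^d$ were constructed earlier in \cite{N4,Ta}.
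\end{example}

\end{document}
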